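\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{warn}[equation]{Warning}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\wchi}{\widetilde{\chi}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}

\title[Morava stabilizer group and Bockstein sequences]{Cohomology of the Morava stabilizer group through Bockstein sequences at $n=p=2$}
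\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Beaudry, Bobkova, Goerss, Henn, Pham and Stojanoska which describes $H^*(\GG_2,\EE_t)$ at $p=2$ for $0\le t<12$. The proof rests on a dimension count in five Bockstein sequences. We also determine the $d_3$-differentials in this range. We recover the seven differentials listed by those authors, and show that for the $K(2)$-local sphere one more has to be added: $d_3(e)=\eta k\zeta$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper gives a short proof of the main theorem of Beaudry, Bobkova, Goerss, Henn, Pham and Stojanoska \cite{BBGHPS}, which describes a portion of the cohomology of the height two Morava stabilizer group at the prime $2$.

Let $\Gamma$ be the formal group of the curve $y^2+y=x^3$ over $\FF_4$. Write $\Sb_2$ for its automorphism group, $\GG_2=\Sb_2\rtimes\Gal$ for the extension by $\Gal=\Gal(\FF_4/\FF_2)$, and $\EE$ for the Lubin--Tate theory of $\Gamma$. Thus $\EE_*=\WW[\![u_1]\!][u^{\pm1}]$, where $\WW=W(\FF_4)$ and $|u|=-2$. All cohomology is continuous.

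The \emph{first} result is the computation of $H^*(G,\EE_t)$ for $0\le t<12$, with generators, where $G$ is $\GG_2$, $\Sb_2$ or one of their norm one subgroups. It is stated in Theorem~\ref{thm:main} and Table~\ref{tab:main}, and is \cite[Theorem 7.1]{BBGHPS}.

The \emph{second} result, Theorem~\ref{thm:d3}, gives all $d_3$-differentials with source in this range in the spectral sequence
\[ H^*(G,\EE_*)\Longrightarrow \pi_*\EE^{hG}, \]
which for $G=\GG_2$ converges to $\pi_*L_{K(2)}S^0$ \cite{DH}. For the norm one subgroups the answer is that of \cite[\S8]{BBGHPS}. For $\GG_2$ and $\Sb_2$ it corrects that answer in one place; see Warning~\ref{warn}.

The cohomology of $\Sb_2$ with trivial coefficients was first studied by Ravenel \cite{RavCoh}, and Shimomura and Wang \cite{SW} treated the $E(2)$-local sphere by the chromatic method of \cite{MRW}. The proof in \cite{BBGHPS} starts from Beaudry's computation \cite{Bea17} of the algebraic duality spectral sequence for $\EE_*/2$. It lifts that computation to $\EE_*$ case by case, using the cohomology of $G_{24}$ with coefficients in $\EE_*$ and formulas for the action of $\Sb_2$. It then determines the action of $\GG_2/\GG_2^1$ class by class, and solves two rounds of extension problems. None of these steps occurs below.

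What we retain are the existence of the duality resolution, and the results of Beaudry, Goerss and Henn \cite{BGH} recalled in Section~\ref{sec:inputs}. These are inputs to \cite{BBGHPS} as well. Their proofs use \cite{Bea17}, and we do not reprove them. Building up from the residue field by Bockstein sequences is the method of \cite{MRW}. In the last section we borrow two ideas from \cite[\S8]{BBGHPS}: to compare with the $v_1$-localized spectral sequence, and to remove the remaining ambiguity by multiplying by $\nu$.

\subsection{Subgroups}\label{sec:subgroups}
The facts in this subsection are from \cite[\S\S1--2]{Bea15}. The group $\Sb_2$ is the group of units in the maximal order $\cO$ of the quaternion division algebra over $\QQ_2$, and $\Gal$ acts through conjugation by a uniformizer $\varpi$. The reduced norm $\det\colon\Sb_2\to\ZZ_2^\times$, extended trivially over $\Gal$, gives surjections
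\[ \zeta\colon\GG_2\to\ZZ_2^\times/\{\pm1\}\cong\ZZ_2,\qquad \chi\colon\GG_2\to(\ZZ/4)^\times\cong\FF_2 . \]
The kernels of $\zeta$ on $\GG_2$ and $\Sb_2$ are $\GG_2^1$ and $\Sb_2^1$. Fix $\pi\in\Sb_2$ with $\det\pi=3$.

The group $\Sb_2^1$ contains $G_{24}=Q_8\rtimes C_3$ and its subgroup $C_6=C_2\times C_3$, where $C_2=\{\pm1\}$ is central in $\GG_2$. We write $PH=H/C_2$, so that $PG_{24}=A_4$. The normalizer of $Q_8$ in $\Sb_2$ is $\ZZ_2^\times\cdot G_{24}$. Since $\pm3$ are not squares, $Q_8$ and $\pi Q_8\pi^{-1}$ are not conjugate in $\Sb_2^1$.

There is a retraction $\rho\colon\Sb_2\to G_{24}$ whose kernel $K$ lies between $1+\varpi^3\cO$ and $1+\varpi^2\cO$. The pair $(\rho,\chi)$ identifies $\Sb_2/(1+\varpi^3\cO)$ with $G_{24}\times C_2$. The group $K^1=K\cap\Sb_2^1$ is a Poincar\'e duality group of dimension $3$, and $K/K^1\cong\ZZ_2$.

Finally, the \emph{algebraic duality resolution} is an exact sequence of $\Sb_2^1$-modules
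\begin{equation}\label{eq:res}
0\to\sC_3\to\sC_2\to\sC_1\to\sC_0\to\ZZ_2\to0,\qquad \sC_p=\ZZ_2[\![\Sb_2^1/F_p]\!],
\end{equation}
with $F_0=G_{24}$, $F_1=F_2=C_6$ and $F_3=\pi G_{24}\pi^{-1}$. It gives a spectral sequence from $H^*(F_p,-)$ to $H^*(\Sb_2^1,-)$, and likewise for $P\Sb_2^1$. We use these spectral sequences only for upper bounds, and need no information about the maps in \eqref{eq:res}.

\subsection{Cohomology classes}
We regard $\zeta$ and $\chi$ as classes in $H^1$, and write $\wchi$ for the integral Bockstein of $\chi$. Let $V$ be the representation $\Sb_2\xrightarrow{\rho}G_{24}\subset SU(2)$, and put
\[ \boxed{k=c_2(V)\in H^4(\Sb_2,\ZZ_2).} \]
This class is inflated from $H^*(G_{24},\ZZ_2)=\ZZ_2[k]/(8k)$. Pushing the extension \eqref{eq:res} forward along the augmentation $\sC_3\to\ZZ_2$ gives
\[ \boxed{e\in H^3(\Sb_2^1,\ZZ_2).} \]
These are the classes $k$ and $e$ of \cite{BBGHPS}.

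\subsection{Strategy and organization of the paper}
We pass through the coefficients
\[ \EE_*/(2,v_1)\ \rightsquigarrow\ \EE_*/2\ \rightsquigarrow\ \EE_*. \]
The first two steps, in Sections~\ref{sec:residue} and~\ref{sec:mod2}, treat $\GG_2^1$ and $\GG_2$ simultaneously. The main point is that the $v_1$-Bockstein sequences bound the size of $H^*(G,\EE_6/2)$ by that of its $v_1$-localization, and also show that it maps onto the localization. So all the bounds are equalities, and they determine the mod $2$ cohomology in the whole range.

The last step, in Section~\ref{sec:integral}, is the $2$-Bockstein spectral sequence. Its first differential is a derivation of a truncated polynomial ring, and its three higher differentials come from $G_{24}$ and from the sphere. All generators are constructed on $\GG_2$ with the correct orders, so no extension problem arises. Section~\ref{sec:diffs} treats $d_3$.

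\section{Recollections}\label{sec:inputs}

Here we list the remaining results that we quote. Let $r$ and $\delta$ be the reduction and the connecting map for $\EE_*\xrightarrow{2}\EE_*\to\EE_*/2$. The Bockstein $\beta=r\delta$ is a derivation. A class and its reductions will usually have the same name.

\subsection{Classes coming from the ANSS}
The ring $\Ext_{BP_*BP}(BP_*,BP_*)$ maps to $H^*(\GG_2,\EE_*)$, and similarly modulo $2$; see \cite[Chapters 4 and 5]{Rav86} for what follows. We have $\eta=\delta(v_1)$, $\mu=\delta(v_1^3)$ and $\alpha_5=\delta(v_1^5)$. The class $\nu=\alpha_{2/2}$ is the connecting image of the invariant $v_1^2\in BP_4/4$. The class $\sigma=\alpha_{4/4}$ is the connecting image of an invariant of $BP_8/16$ that lifts $v_1^4$. In particular $4\nu=16\sigma=0$.

The class $\nu$ is represented by the cocycle $t_1^2+v_1t_1$, and
\[ \eta_R(v_2)\equiv v_2+v_1(t_1^2+v_1t_1)\pmod 2. \]
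The square of this cocycle represents a class $x\in H^1(\GG_2,\EE_8/2)$. Then $\delta x=\nu^2$, and $\delta(v_1x)$ is the class $\epsilon=\beta_2$. Modulo $2$,
\begin{equation}\label{eq:bp}
v_1\nu=0,\qquad v_1^2x=0,\qquad \beta x=\nu^2,\qquad \beta(v_1x)=\eta x.
\end{equation}
Modulo $(2,v_1)$ the class $v_2$ is a unit, $\eta=[t_1]$, $\nu=[t_1^2]$, and $x=[t_1^4]=v_2\eta$. On the Sylow subgroup $1+\varpi\cO$, the function $t_1$ is a unit multiple of $1+a\varpi\mapsto a\bmod\varpi$.

\subsection{Results of Beaudry, Goerss and Henn}
Let $G$ be $\GG_2^1$ or $\GG_2$, and let $E(\zeta)$ denote an exterior algebra.
\begin{enumerate}[(A)]
\item The map $H^*(G,\FF_4)\to H^*(G,\EE_0/2)$ is an isomorphism \cite[\S6]{BGH}.
\item We have $\chi^3=0$ in $H^3(\GG_2,\FF_2)$ \cite[\S5]{BGH}, and
\begin{align*}
v_1^{-1}H^*(\GG_2^1,\EE_*/2)&=\FF_2[v_1^{\pm1},\eta,\chi,\sigma]/(\chi^3,\sigma^2),\\
v_1^{-1}H^*(\GG_2,\EE_*/2)&=\FF_2[v_1^{\pm1},\eta,\chi,\sigma]/(\chi^3,\sigma^2)\otimes E(\zeta)
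\end{align*}
\cite[Theorems 8.2.5 and 8.2.6]{BGH}.
\item The class $\chi$ is a $d_3$-cycle in the spectral sequence for $L_{K(2)}S^0/2$ \cite[\S7]{BGH}. This is used only in Section~\ref{sec:diffs}.
\end{enumerate}

\subsection{Changing the group}
Let $S=G\cap\Sb_2$, and let $X$ be $\WW$, $\FF_4$, $\EE_t$, $\EE_t/2$ or $\EE_t/(2,v_1)$. By \cite[Lemma 1.32]{BG},
\begin{equation}\label{eq:galois}
H^*(G,X)=H^*(S,X)^{\Gal},\qquad H^*(S,X)=\WW\otimes_{\ZZ_2}H^*(G,X).
\end{equation}
We also have the exact sequence
\begin{equation}\label{eq:wang}
0\to H^{d-1}(\GG_2^1,X)_{\ZZ_2}\to H^d(\GG_2,X)\to H^d(\GG_2^1,X)^{\ZZ_2}\to0,
\end{equation}
whose first map sends the restriction of a class $f$ to $\pm\zeta f$. There are analogous sequences for $\Sb_2$, $P\Sb_2$ and $K$.

Last, Lazard's theorem \cite[V.2.4]{Lazard} identifies $H^3(P\Sb_2^1,\QQ_2)$ with the top exterior power of the dual Lie algebra. This is a line on which conjugation by $\GG_2$ is trivial.

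\section{The cohomology of $\EE_*/(2,v_1)$}\label{sec:residue}

We first place $k$ and $e$ in the cohomology of $\GG_2$, and then show that they generate most of the cohomology with coefficients in the residue field.

Since $C_2$ acts trivially on \eqref{eq:res}, the class $e$ is inflated from a class $\bar e\in H^3(P\Sb_2^1,\ZZ_2)$. Let $w_3$ be the generator of $H^3(A_4,\ZZ_2)=\ZZ/2$, inflated to $P\Sb_2$ along $\rho$.

\begin{lem}\label{lem:ke}
The class $\bar e$ restricts to zero on $A_4$, and $g\bar e-\bar e\in\{0,w_3\}$ for all $g\in\GG_2$. The classes $k$ and $e$ come from $H^*(\GG_2,\WW)$, where $8k=0$.
\end{lem}

\begin{proof}
In total degree $3$, the spectral sequence for $P\Sb_2^1$ contains only $H^3(A_4,\ZZ_2)$ at $p=0$, and a copy of $\ZZ_2$ at $p=3$ whose generator represents $\bar e$. So $\bar e$ vanishes on $A_4$, and $\bar e$ and $w_3$ generate $H^3(P\Sb_2^1,\ZZ_2)$. By Lazard's theorem, $\bar e$ has infinite order and $g\bar e-\bar e$ is torsion. Hence $g\bar e-\bar e$ is $0$ or $w_3$. Now $w_3$ inflates to zero on $\Sb_2^1$, because $H^3(G_{24},\ZZ_2)=0$. So $e$ is $\GG_2$-invariant, and it extends to $\GG_2$ by \eqref{eq:galois} and \eqref{eq:wang}.

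The Galois conjugate of $V$ is an irreducible representation of $G_{24}\times C_2$ in $SU(2)$, so it is $V$ or $V\otimes\chi$. We have $c_2(V\otimes\chi)=k+\wchi^2$, and $\wchi^2$ is the integral Bockstein of $\chi^3=0$. So $k$ is Galois invariant.
\end{proof}

We fix any extension of $e$ to $\GG_2$. Until the end of Section~\ref{sec:mod2}, $G$ is either $\GG_2^1$ or $\GG_2$.

\begin{notation}
Put $N_n=H^*(G,\EE_{2n}/(2,v_1))$, so that $N_{n+3}=v_2N_n$. Let $\Lambda$ be the $\FF_2$-vector space with basis the monomials $k^j,k^je$ for $j\ge0$, together with their multiples by $\zeta$ if $G=\GG_2$. We write $\Lambda\{f_1,\dots,f_i\}$ for the span of the products of these monomials with $f_1,\dots,f_i$. \emph{This notation includes the assertion that the products are linearly independent.}

We write $P(-)$ for the Poincar\'e series with respect to cohomological degree, and compare series coefficientwise. With $\theta=1$ for $\GG_2^1$ and $\theta=1+q$ for $\GG_2$, put
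\[ \lambda=P(\Lambda)=\frac{1+q^3}{1-q^4}\,\theta,\qquad \gamma=\frac{q+q^2}{1-q}\,\theta . \]
\end{notation}

\begin{prop}\label{prop:residue}
Let $z=v_2^{-2}\nu^3\in N_0$. Then $z=v_2^{-1}\eta^3$, and the restriction of $z$ to $S$ is inflated from a generator of $H^3(G_{24},\FF_4)$. Moreover
\begin{gather*}
N_1=\Lambda\{\eta,v_2^{-1}\nu^2\},\qquad N_2=\Lambda\{\nu,\eta^2\},\\
N_0\supseteq\Lambda\{1,z\},\qquad P(N_0)\le(1+q^3)\lambda+\gamma .
\end{gather*}
\end{prop}

\begin{proof}
By \eqref{eq:galois} we may work with $S$ over $\FF_4$. This group acts on $R=\EE_*/(2,v_1)=\FF_4[u^{\pm1}]$ through $C_3$, which scales $u$ by a faithful character. The description of $t_1$ shows that $\eta$ and $\nu$ vanish on $K$, so they are inflated from $G_{24}$. It also shows that, up to powers of $u$, they restrict to the two $C_3$-eigenvectors $\xi,\xi'$ in
\[ H^*(Q_8,\FF_4)=\FF_4[k,\xi,\xi']/(\xi\xi',\ \xi^3-\xi'^3). \]
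So $H^*(G_{24},R)$ is free over $\FF_4[k,v_2^{\pm1}]$ on $1,\eta,\nu,\eta^2,\nu^2,\nu^3$, and $\nu^3$ is an $\FF_4^\times$-multiple of $v_2\eta^3$. Both classes are Galois invariant, so once they are known to be non-zero on $S$ they are equal.

We claim that $1,e$ are linearly independent over $H^*(G_{24},R)$ in $H^*(\Sb_2^1,R)$, and that $1,\zeta,e,\zeta e$ are so in $H^*(\Sb_2,R)$. Over $K^1$, the sequence \eqref{eq:res} is a free resolution in which $\sC_3$ has rank one. So $e$ generates $H^3(K^1,\FF_2)=\FF_2$, and $\zeta e$ generates $H^4(K,\FF_2)=\FF_2$. Let $d=3$ or $4$ be the dimension of $K\cap S$. Projection to the top row of the Lyndon--Hochschild--Serre spectral sequence of $\rho$ is an $H^*(G_{24},R)$-linear map $H^*(S,R)\to H^{*-d}(G_{24},R)$. It sends the top monomial, $e$ or $\zeta e$, to a unit, and kills all classes of degree less than $d$. Given a relation, take the monomial of highest degree that occurs, multiply by the complementary monomial, and apply this map. Its coefficient must vanish, which proves the claim.

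For the upper bounds, note that $H^*(C_6,R_{2n})$ is zero if $3\nmid n$, and has dimension one in each degree if $3\mid n$. So \eqref{eq:res} and \eqref{eq:wang} give $P(N_n)\le(q+q^2)\lambda$ for $n=1,2$, and $P(N_0)\le(1+q^3)\lambda+\gamma$.
\end{proof}

\section{The cohomology of $\EE_*/2$}\label{sec:mod2}

The aim of this section is to describe $M_n=H^*(G,\EE_{2n}/2)$ for $0\le n\le5$ by comparing it with its $v_1$-localization. Put $M=\bigoplus_nM_n$, $h=\eta/v_1$ and $s=\sigma/v_1^4$. By (B), the part of $v_1^{-1}M$ of internal degree zero is
\[ L=\FF_2[h,\chi,s]/(\chi^3,s^2),\qquad\text{tensored with $E(\zeta)$ if $G=\GG_2$.} \]
All the generators have cohomological degree one. The derivation $\beta$ extends to $v_1^{-1}M$, and
\begin{equation}\label{eq:beta}
\beta v_1=v_1h,\qquad \beta h=h^2,\qquad \beta\chi=\chi^2,\qquad \beta s=\beta\zeta=0 .
\end{equation}
Define $\ell\colon M_n\to L$ by $\ell(f)=v_1^{-n}f$. Let $T_n$ be its kernel and $I_n$ its image. We also write $\ell$ for $\ell\circ r$.

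\subsection{The dimension count}

\begin{prop}\label{prop:count}
We have $T_1=T_3=0$ and
\[ T_0=\Lambda\{z\},\quad T_2=\Lambda\{\nu\},\quad T_4=\Lambda\{x,\nu^2\},\quad T_5=\Lambda\{v_1x,\eta x\}. \]
Moreover $P(I_0)=\lambda+\gamma$, and
\[ I_1=I_0\oplus\Lambda\{h\},\qquad I_2=I_0\oplus\Lambda\{h,h^2\},\qquad I_3=I_4=I_5=L. \]
\end{prop}

\begin{proof}
We use the long exact sequences
\[ \cdots\to M_{n-1}\xrightarrow{v_1}M_n\to N_n\xrightarrow{\partial}M_{n-1}\to\cdots. \]
The map $\partial$ is $M$-linear, its reduction to $N_{n-1}$ is a derivation, and $\partial v_2=\nu$. By (A), reduction identifies $M_0$ with $N_0$. We now apply Proposition~\ref{prop:residue} for each $n$.
\begin{enumerate}[(1)]
\item In $N_1$, the class $\eta$ lifts and $\partial(v_2^{-1}\nu^2)=z$. So the kernel of $v_1$ on $M_0$ is $\Lambda\{z\}$, and $M_1=v_1M_0\oplus\Lambda\{\eta\}$.
\item All of $N_2$ lifts. So $v_1$ is injective on $M_1$, and $M_2=v_1M_1\oplus\Lambda\{\nu,\eta^2\}$.
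\item We have $N_3=v_2N_0$, and $\partial N_3$ contains $\Lambda\{\nu\}$.
\item All of $N_4=\Lambda\{x,\nu^2\}$ lifts. So $v_1$ is injective on $M_3$, and $M_4=v_1M_3\oplus\Lambda\{x,\nu^2\}$.
\item In $N_5=\Lambda\{v_2\nu,\eta x\}$, the class $\eta x$ lifts and $\partial(v_2\nu)=\nu^2$. So $M_5=v_1^2M_3\oplus\Lambda\{v_1x,\eta x\}$.
\end{enumerate}
Since $x$ and $\nu$ are $v_1$-power torsion, (4) gives $I_3=I_4$. This space contains $1$ and $s=\ell(\sigma)$. It is stable under $\chi$ and $\zeta$, and also under $h$, because $hI_3\subseteq I_4$. Hence $I_3=L$.

On the other hand, (1) and (2) give $P(M_2)=P(N_0)+(2q+q^2-q^3)\lambda$. By (3),
\begin{align*}
P(M_3)&=P(M_2)+P(N_0)-(1+q^{-1})P(\partial N_3)\\
&\le 2P(N_0)+(q+q^2-q^3-1)\lambda\\
&\le(1+q+q^2+q^3)\lambda+2\gamma=\frac{(1+q)(1+q+q^2)}{1-q}\,\theta=P(L).
\end{align*}
Since $M_3$ maps onto $L$, both inequalities are equalities. Therefore $T_3=0$, $\partial N_3=\Lambda\{\nu\}$, and $P(M_0)=(1+q^3)\lambda+\gamma$.

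It follows that $T_2$ is the kernel of $v_1$ on $M_2$, which is $\Lambda\{\nu\}$. Now (2) gives $T_1=0$, and then (1) gives $T_0=\Lambda\{z\}$. The other assertions can be read off from (1), (2), (4) and (5).
\end{proof}

\subsection{The $\chi$ family}
Let $J\subseteq L$ be the span of the monomials $h^j\chi$ and $h^j\chi^2$ for $j\geq0$, together with their multiples by $\zeta$ if $G=\GG_2$. Note that $P(J)=\gamma$.

\begin{prop}\label{prop:J}
We have $I_0=\Lambda\{1\}\oplus J$.
\end{prop}

\begin{proof}
Let $\widetilde J=\{f\in M_0:\eta f=0\text{ in }N_1\}$. Since $M_1=v_1M_0\oplus\Lambda\{\eta\}$, we have $M_0=\Lambda\{1\}\oplus\widetilde J$. As $T_1=0$, the ideal $\widetilde J$ is the preimage of
\[ J'=\{f\in I_0: hf\in I_0\}. \]
So $I_0=\Lambda\{1\}\oplus J'$ and $P(J')=\gamma$. It suffices to show that $J'$ contains $\chi$ and is stable under $h$.

The class $z=v_2^{-1}\eta^3$ kills $\widetilde J$, and multiplication by $z$ is injective on $\Lambda\{1\}$. So $\widetilde J$ is the annihilator of $z$. We have $\beta z=0$, because $z$ is inflated from $G_{24}$ and $H^4(G_{24},\ZZ_2)=\ZZ/8$. Hence $\widetilde J$ and $J'$ are stable under $\beta$. For $f\in J'$ we get
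\[ h^2f=\beta(hf)+h\beta(f)\in I_0, \]
that is, $hf\in J'$.

For $\GG_2^1$ the space $\Lambda$ vanishes in degree one, so $\chi\in\widetilde J$. For $\GG_2$, one of $\chi$ and $\chi+\zeta$ lies in $\widetilde J$. Take $\mathbf i\in Q_8$ of order $4$, and restrict to the subgroup $C_4\times\ZZ_2$ generated by $\mathbf i$ and $1+2\mathbf i$. Since $\det(1+2\mathbf i)=5$, the class $\chi$ restricts to zero, and $\zeta$ to the generator for the second factor. Modulo $(2,v_1)$, the class $\eta$ is non-zero on the first factor. So $\eta(\chi+\zeta)\neq0$ in $N_1$, and again $\chi\in\widetilde J$.
\end{proof}

\subsection{The images of $k$ and $e$}
The central subgroup $C_2$ acts trivially on $\EE_*/2$. So the multiplication $m\colon C_2\times G\to G$ induces a ring map $m^*\colon L\to\FF_2[y]\otimes L$, where $H^*(C_2,\FF_2)=\FF_2[y]$. On a class $f$ of degree one, $m^*f$ is $f$ or $f+y$. The nilpotent classes $\chi$, $s$ and $\zeta$ must therefore be fixed. Since $-1$ acts on $\EE_2$ by a sign, $\eta=\delta(v_1)$ restricts to $v_1y$ on $C_2$. Thus \emph{$m^*$ is the substitution $h\mapsto h+y$}, and the classes it fixes are the polynomials in $\chi$, $s$ and $\zeta$.

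\begin{lem}\label{lem:images}
For $\GG_2^1$ we have $\ell(k)=h^4$ and $\ell(e)=s\chi^2$. For $\GG_2$ we have $\ell(k)=h^4+\varepsilon s\chi^2\zeta$ for some $\varepsilon\in\FF_2$.
\end{lem}

\begin{proof}
The representation $m^*V$ is the tensor product of $V$ with the sign representation, so $m^*k=k+y^4$ modulo $2$. Hence $\ell(k)+h^4$ is fixed by $m^*$. On $\GG_2^1$ the class $\ell(e)$ is non-zero by Proposition~\ref{prop:J}, and it is fixed because $e$ is inflated from $P\Sb_2^1$. The lemma follows by degrees.
\end{proof}

\section{The cohomology of $\EE_*$}\label{sec:integral}

We can now name the generators and run the $2$-Bockstein spectral sequence.

\subsection{Naming conventions}
Table~\ref{tab:names} defines classes $\chi_n$, $a_j$ and $\sigma_j$ in $H^*(\GG_2,\EE_t)$. Each is $\delta(f)$ for a class $f\in H^*(\GG_2,\EE_t/2)$ with the indicated image in $L$. For $\chi_n$ we take $f=v_1^n\chi$, so that $\chi_0=\wchi$ and $\chi_1=\langle\wchi,2,\eta\rangle$. For $a_j$ and $\sigma_j$, such an $f$ exists by Propositions~\ref{prop:J} and~\ref{prop:count}, and we choose one. The fourth column follows from \eqref{eq:beta}, with the abbreviation
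\[ \tau=h\chi+\chi^2 . \]
The last column gives the names of the corresponding generators in \cite{BBGHPS}.

\begin{table}[ht]
\small\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c|c}
class & $H^d(\GG_2,\EE_t)$: $(d,t)$ & $\ell(f)$ & $\ell(\delta f)$ & name in \cite{BBGHPS}\\ \hline
$\chi_n$, $n=0,2,4$ & $(2,2n)$ & $\chi$ & $\chi^2$ & $[v_1^{n}\wchi]$\\
$\chi_n$, $n=1,3,5$ & $(2,2n)$ & $\chi$ & $\tau$ & $[v_1^{n-1}\eta\chi]$\\
$a_3$ & $(3,0)$ & $h\chi$ & $h\tau$ & $[\eta^2\chi/v_1^2]$\\
$a_4$ & $(4,0)$ & $h^2\chi$ & $h^2\chi^2$ & $[\eta^2\wchi/v_1^2]$\\
$a_5$ & $(5,0)$ & $h^3\chi$ & $h^3\tau$ & $[\eta^4\chi/v_1^4]$\\
$\sigma_2$ & $(2,6)$ & $s$ & $hs$ & $[\sigma\eta/v_1^2]$\\
$\sigma_3$ & $(3,6)$ & $s\chi$ & $s\tau$ & $[\sigma\eta\chi/v_1^2]$\\
$\sigma_4$ & $(4,6)$ & $h^2s$ & $h^3s$ & $[\sigma\eta^3/v_1^4]$\\
$\sigma_5$ & $(5,6)$ & $h^2s\chi$ & $h^2s\tau$ & $[\sigma\eta^3\chi/v_1^4]$
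\end{tabular}
\medskip
\caption{Classes defined as Bocksteins.}\label{tab:names}
\end{table}

\subsection{Statement of the result}

\begin{theorem}\label{thm:main}
Let $0\le t<12$. The group $H^*(\GG_2^1,\EE_t)$ vanishes for odd $t$. For even $t$, it is the direct sum of the free $\FF_2[k]$-module on the classes in row $t$ of Table~\ref{tab:main} and of
\[
\begin{cases}
\ZZ_2[k]/(8k)\,\{1,e\} & t=0,\\
\ZZ/4[k]\,\{\nu,\nu e\} & t=4,\\
\ZZ/16\,\{\sigma\} & t=8,\\
0 & t=2,6,10.
\end{cases}
\]
The action of $\GG_2/\GG_2^1$ on these groups is trivial, and additively
\[ H^*(\GG_2,\EE_t)\cong H^*(\GG_2^1,\EE_t)\otimes E(\zeta), \]
with generators the listed classes and their multiples by $\zeta$. The answers for $\Sb_2^1$ and $\Sb_2$ are obtained by tensoring with $\WW$.
\end{theorem}

\begin{table}[ht]
\footnotesize\renewcommand{\arraystretch}{1.35}\setlength{\tabcolsep}{3pt}
\begin{tabular}{c|c|c|c|c|c}
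$t$ & I & II & III & IV & V\\ \hline
$0$ & & $\chi_0,a_3,a_4,a_5$ & & & \\
$2$ & $\eta$ & $\chi_1,\eta\chi_0,\eta a_3,\eta a_4$ & & $\eta e$ & \\
$4$ & $\eta^2$ & $\chi_2,\eta\chi_1,\eta^2\chi_0,\eta^2a_3$ & & $\eta^2e$ & \\
$6$ & $\mu,\eta^3$ & $\chi_3,\eta\chi_2,\eta^2\chi_1,\eta^3\chi_0$ & $\sigma_2,\sigma_4$ & $\sigma_3,\mu e,\sigma_5,\eta^3e$ & \\
$8$ & $\eta\mu,\eta^4$ & $\chi_4,\eta\chi_3,\eta^2\chi_2,\eta^3\chi_1$ & $\eta\sigma_2,\eta\sigma_4$ & $\sigma\chi_0,\eta\sigma_3,\eta\mu e,\eta\sigma_5$ & $\nu^2,\nu^2e$\\
$10$ & $\alpha_5,\eta^2\mu$ & $\chi_5,\eta\chi_4,\eta^2\chi_3,\eta^3\chi_2$ & $\eta\sigma,\eta^2\sigma_2$ & $\sigma\chi_1,\eta\sigma\chi_0,\eta^2\sigma_3,\eta^2\mu e$ & $\epsilon,\epsilon e$
\end{tabular}
\medskip
\caption{Generators over $\FF_2[k]$ for the summands of order $2$ in $H^*(\GG_2^1,\EE_t)$.}\label{tab:main}
\end{table}

\begin{proof}
First let $G=\GG_2^1$ and $t=2n$. Each $H^d(G,\EE_t)$ is a pro-$2$ abelian group whose reduction modulo $2$ is finite, so it is finitely generated over $\ZZ_2$. We can therefore read it off from the Bockstein spectral sequence with first page $(M_n,\beta)$.

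\emph{The first Bockstein.} The sequence $0\to T_n\to M_n\to I_n\to0$ is an exact sequence of complexes, where the differential on $I_n\subseteq L$ is $D_nf=\beta f+nhf$. This differential commutes with $k$, $e$ and $s$, and
\[
D_n(h^j)=(n+j)h^{j+1},\qquad
D_n(h^j\chi)=\begin{cases}h^j\chi^2& n+j\text{ even},\\ h^j\tau& n+j\text{ odd}.\end{cases}
\]
In particular $J$ is acyclic. By Section~\ref{sec:mod2},
\[ I_n=J\oplus\Lambda\{1,\dots,h^n\}\quad(n\le2),\qquad I_n=(\FF_2[h]\oplus J)\{1,s\}\quad(n\ge3). \]
So the homology of $I_n$ is $\Lambda\{1\}$ for $n=0,2$, is $\FF_2\{1,s\}$ for $n=4$, and is zero for odd $n$. These classes lift to cycles of $M_n$, namely to $\Lambda\{1\}$, $\Lambda\{v_1^2\}$ and $\FF_2\{v_1^4,\sigma\}$. The differential vanishes on $T_0$ and $T_2$, while $T_4$ and $T_5$ are acyclic by \eqref{eq:bp}. Hence the second page is
\[ \Lambda\{1,z\}\ \ (t=0),\qquad \Lambda\{v_1^2,\nu\}\ \ (t=4),\qquad \FF_2\{v_1^4,\sigma\}\ \ (t=8), \]
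and zero for $t=2,6,10$. Moreover, the sequence of boundaries
\[ 0\to\beta T_n\to\beta M_n\to D_nI_n\to0 \]
is exact.

\emph{The higher Bocksteins.} Write $\beta^{(i)}$ for the differential on the $i$th page. By inflation from $G_{24}$ and \eqref{eq:galois}, we have $\beta^{(3)}z=k$. The definitions of $\nu$ and $\sigma$ give $\beta^{(2)}v_1^2=\nu$ and $\beta^{(4)}v_1^4=\sigma$. These differentials are linear over the integral classes $k$ and $e$, and they leave only $1$ and $e$. This yields the three displayed summands. A complement is spanned by any family of classes of order $2$ whose reductions form a basis of $\beta M_n$.

\emph{The table.} Every entry is a multiple of a class in the image of $\delta$, so it is killed by $2$ and reduces into $\beta M_n$. Column V gives a basis of $\beta T_n$ over $\FF_2[k]$, by \eqref{eq:bp}. For the other columns we apply $\ell$, using Table~\ref{tab:names}, Lemma~\ref{lem:images} and $\ell(\eta)=\ell(\mu)=\ell(\alpha_5)=h$.
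\begin{itemize}
\item Column II maps to $D_n(h^j\chi)$ for $0\le j\le3$.
\item For $n=1,2$, columns I and IV map to $h^n$ and $h^n\ell(e)$.
\item For $n\ge3$, column I maps to $h,h^3$ if $n$ is odd and to $h^2,h^4$ if $n$ is even. Columns III and IV map to $s$ times the images of columns I and II.
\end{itemize}
In each case this is a basis of $D_nI_n$ over $\FF_2[h^4]=\FF_2[k]$. The statement for $\GG_2^1$ follows.

Finally, every generator is the restriction of a class on $\GG_2$ that is killed by the same power of $2$. So restriction from $\GG_2$ is split surjective. Thus $\GG_2/\GG_2^1$ acts trivially and \eqref{eq:wang} splits. The last sentence of the theorem is \eqref{eq:galois}.
\end{proof}

\section{Differentials}\label{sec:diffs}

In this section we determine $d_3$ on the generators of Theorem~\ref{thm:main}. We work with $G=\GG_2$, and begin with the one image in $L$ that Lemma~\ref{lem:images} leaves open.

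\subsection{The class $e$ on $\GG_2$}

\begin{prop}\label{prop:e}
For $\GG_2$ we have $\ell(e)=s\chi^2+h^2\zeta+\varepsilon'\chi^2\zeta$ for some $\varepsilon'\in\FF_2$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:images}, $\ell(e)=s\chi^2+f\zeta$, where $f$ is a polynomial of degree two in $h,\chi,s$. Since $e$ is integral, $\beta f=0$. So $f$ is a combination of $h^2$ and $\chi^2$, by \eqref{eq:beta}. It remains to show that $\ell(e)$ is not divisible by $\chi$.

\emph{Step 1: $\bar e$ is non-zero on the four-group $U=P(\pi Q_8\pi^{-1})$.} This is the usual localization argument of Smith theory. Let $\omega\in H^3(U,\FF_2)$ be the product of the three non-zero classes of degree one. It vanishes on all proper subgroups. Let $A_p$ be the module of locally constant functions $\Sb_2^1/F_p\to\FF_2$. Dualizing \eqref{eq:res} gives an exact sequence
\[ 0\to\FF_2\to A_0\to A_1\to A_2\to A_3\to0 . \]
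For $p\le2$, the group $U$ has no fixed point on $\Sb_2^1/F_p$, by Section~\ref{sec:subgroups}. By compactness, it has none on all sufficiently large finite quotients of this set. So $A_p$ is a filtered colimit of sums of modules induced from proper subgroups, and $\omega$ kills $H^*(U,A_p)$.

The iterated connecting map $H^*(U,A_3)\to H^{*+3}(U,\FF_2)$ therefore becomes an isomorphism after inverting $\omega$. It sends the constant function $1$ to the reduction of $\bar e|_U$. No power of $\omega$ kills $1$, because $U$ has a fixed point on $\Sb_2^1/F_3$. Hence $\bar e|_U\ne0$.

\emph{Step 2: $\zeta w_3=0$ in $H^4(P\Sb_2,\ZZ_2)$.} Since $\bar e$ vanishes on $A_4$, its conjugate $\pi\bar e$ vanishes on $U$. So $\pi\bar e\ne\bar e$, and Lemma~\ref{lem:ke} gives $\pi\bar e-\bar e=w_3$. Thus $w_3$ is zero in the coinvariants, and the analogue of \eqref{eq:wang} gives the claim.

\emph{Step 3.} Consider the mod $2$ spectral sequence of the central extension $C_2\to\Sb_2\to P\Sb_2$, which is pulled back from $C_2\to G_{24}\to A_4$. The class $y$ transgresses to the non-zero class $w_2\in H^2(A_4,\FF_2)$. As $H^2(A_4,\ZZ_2)=0$, the class $Sq^1w_2$ is the reduction of $w_3$, and $y^2$ transgresses to it. By Step 2, $y^2\zeta$ is a permanent cycle. Let $c\in H^3(\Sb_2,\FF_2)$ be a class that it detects.

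The map $m$ is a map of extensions over $P\Sb_2$, and on kernels it is the addition $C_2\times C_2\to C_2$. So $m^*c$ is detected by $(y^2\otimes1+1\otimes y^2)\zeta$. This says that the coefficient of $y^2$ in $m^*c\in\FF_2[y]\otimes H^*(\Sb_2,\FF_2)$ is $\zeta$.

Suppose now that $\chi$ divides $\ell(e)$. By Proposition~\ref{prop:J}, it then divides every element of degree three in $I_0$, and hence the image of $c$ in $\FF_4\otimes L$. Since $m^*\chi=\chi$, it also divides the coefficient of $y^2$ in $m^*c$. But $\chi$ does not divide $\zeta$ in $\FF_4\otimes L$.
\end{proof}

\subsection{The Moore spectrum}
The spectral sequence for $L_{K(2)}S^0$ is multiplicative, and the one for $L_{K(2)}S^0/2$ is a module over it. In the Adams--Novikov spectral sequence of the sphere, the classes $\eta,\nu,\sigma,\epsilon,\alpha_5$ are permanent cycles and $d_3\mu=\eta^4$. In that of $S^0/2$, the class $v_1$ is a permanent cycle, and the Adams self-map shows that $d_3$ commutes with $v_1^4$ on $M$; see \cite[Chapters 4 and 5]{Rav86}. The class $\zeta$ is a permanent cycle by \cite[Proposition 8.2]{DH}.

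Although $S^0/2$ is not a ring spectrum, its self-duality gives the following substitute for the Leibniz rule.

\begin{lem}\label{lem:pairing}
If $f,f'\in M$ are $d_3$-cycles, then so is $\delta(ff')$.
\end{lem}

\begin{proof}
The cosimplicial ring spectrum $C^\bullet=L_{K(2)}\EE^{\wedge(\bullet+1)}$ has even, torsion-free homotopy groups. So $\tau_{\ge2n}(C^\bullet\wedge S^0/2)=(\tau_{\ge2n}C^\bullet)\wedge S^0/2$. By d\'ecalage \cite[Proposition 6.3]{Levine}, our two spectral sequences are those of the filtered ring spectrum $\mathcal F^n=\Tot\tau_{\ge2n}C^\bullet$ and of $\mathcal F\wedge S^0/2$. The graded pieces of $\mathcal F$ are shifts of the cochain complexes of $\GG_2$ with coefficients in $\EE_{2n}$.

The pinch map $S^0/2\to S^1$ has order two, so it extends to a map $S^0/2\wedge S^0/2\to S^1$. On integral chains this is a non-zero map $\ZZ/2\otimes^{\mathbf L}\ZZ/2\to\ZZ[1]$. There is only one such map, namely multiplication followed by the Bockstein. The resulting pairing of filtered spectra
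\[ (\mathcal F\wedge S^0/2)\wedge(\mathcal F\wedge S^0/2)\to\mathcal F\wedge S^1 \]
therefore induces $(f,f')\mapsto\delta(ff')$ on $E_2$-pages. Now apply the Leibniz rule for this pairing.
\end{proof}

Since $d_3$ commutes with $v_1^4$, it extends to $v_1^{-1}M$. There $\eta$ is not a zero divisor and $r(\mu)=v_1^2\eta$, so $d_3(v_1^2)=\eta^3$. By the module structure, every $d_3$-cycle $c\in H^*(\GG_2,\EE_*)$ satisfies
\begin{equation}\label{eq:rule}
d_3(v_1^{2j}c)=j\,v_1^{2j-2}\eta^3c\qquad\text{in }v_1^{-1}M,\quad j\in\ZZ .
\end{equation}

\subsection{Statement of the result}

\begin{theorem}\label{thm:d3}
Let $G$ be one of $\GG_2$, $\Sb_2$, $\GG_2^1$ and $\Sb_2^1$. In the homotopy fixed point spectral sequence for $\EE^{hG}$, the classes
\[ \eta,\ \nu,\ \sigma,\ \epsilon,\ \alpha_5,\ \zeta,\ k,\ \chi_0,\ \chi_1,\ \chi_4,\ \chi_5,\ a_5,\ \sigma_4,\ \sigma_5 \]
are $d_3$-cycles, and
\begin{align*}
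d_3(a_3)&=\eta a_5=k\chi_1, & d_3(a_4)&=\eta k\chi_0, & d_3(\chi_2)&=\eta^3\chi_0,\\
d_3(\mu)&=\eta^4, & d_3(\sigma_2)&=\eta\sigma_4, & d_3(\chi_3)&=\eta^3\chi_1,\\
d_3(\sigma_3)&=\eta\sigma_5, & d_3(e)&=\eta k\zeta .
\end{align*}
Here $\zeta=0$ for $\GG_2^1$ and $\Sb_2^1$, so that $e$ is a $d_3$-cycle for those groups. These formulas and the Leibniz rule determine $d_3$ on $H^*(G,\EE_t)$ for $0\le t<12$.
\end{theorem}

\begin{proof}
Every generator in Theorem~\ref{thm:main} is a product of the classes named here. For $\Sb_2$ and $\Sb_2^1$, the derivation $d_3$ kills cube roots of unity and so is $\WW$-linear. By naturality it is enough to treat $\GG_2$.

The classes $\eta,\nu,\sigma,\epsilon,\alpha_5,\zeta$ and $\mu$ were dealt with above. For $n=0,1,4,5$ the class $v_1^n$ is a $d_3$-cycle, so $\chi_n=\delta(v_1^n\chi)$ is one by (C) and Lemma~\ref{lem:pairing}.

By Table~\ref{tab:names}, Lemma~\ref{lem:images} and Proposition~\ref{prop:e}, the remaining classes have the following images in $v_1^{-1}M$:
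\begin{gather*}
k=v_1^{-4}(\eta^4+\varepsilon\sigma\chi_0\zeta),\qquad e=v_1^{-4}\sigma\chi_0+v_1^{-2}\eta^2\zeta+\varepsilon'\chi_0\zeta,\\
a_3=v_1^{-2}\eta\chi_1,\quad a_4=v_1^{-2}\eta^2\chi_0,\quad a_5=v_1^{-4}\eta^3\chi_1,\quad \chi_2=v_1^2\chi_0,\quad \chi_3=v_1^2\chi_1,\\
\sigma_2=v_1^{-2}\eta\sigma,\quad \sigma_3=v_1^{-2}\sigma\chi_1,\quad \sigma_4=v_1^{-4}\eta^3\sigma,\quad \sigma_5=v_1^{-4}\eta^2\sigma\chi_1 .
\end{gather*}
So \eqref{eq:rule} shows that all the stated formulas hold after applying $\ell$. The groups $H^*(\GG_2,\EE_2)$ and $H^*(\GG_2,\EE_6)$ are killed by $2$, and $T_1=T_3=0$. Hence $\ell$ is injective on them. This settles the classes with $t=0$ and $t=4$, and also shows that $\eta\nu=0$.

Let $c$ be one of the remaining classes $\chi_3,\sigma_2,\dots,\sigma_5$, which have $t=6$. We claim that $\nu c=0$. The group $H^*(\GG_2,\EE_{10})$ embeds in $M_5$, and $\nu c$ is a $\beta$-cycle in $T_5$, so it lies in $\Lambda\{\eta x\}$. On the other hand, its image in $N_5=\Lambda\{v_2\nu,\eta x\}$ lies in $\nu N_3=v_2\nu N_0$. This space equals $\Lambda\{v_2\nu\}$, because $\nu M_0\subseteq T_2=\Lambda\{\nu\}$. The claim follows, and so $\nu\,d_3(c)=0$.

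The stated value of $d_3(c)$ is a multiple of $\eta$, so it is also killed by $\nu$. The difference of the two values lies in $H^d(\GG_2,\EE_8)$ for some $d\ge5$. This group is killed by $2$, so it embeds in $M_4$. There the difference is a $\beta$-cycle in $T_4$, hence an element of $\Lambda\{\nu^2\}$. But multiplication by $\nu$ is injective on $\Lambda\{\nu^2\}$, since $\nu^3=v_2^2z$ in $N_6$ and $N_0\supseteq\Lambda\{z\}$. So the difference is zero.
\end{proof}

\begin{warn}\label{warn}
The first seven differentials in Theorem~\ref{thm:d3} are those of \cite[\S8]{BBGHPS}. The arXiv version of that paper also asserts that $e$ is a $d_3$-cycle for $\GG_2$ and $\Sb_2$. Its argument uses the relation $v_1^4e=\sigma\chi^2$, which holds on $\Sb_2^1$. By Proposition~\ref{prop:e}, on $\GG_2$ this relation acquires the term $v_1^2\eta^2\zeta$, and that term supports a differential.

No other choice of generators removes the discrepancy. The classes $\eta k\zeta$ and $k\chi_1$ are linearly independent by Theorem~\ref{thm:main}, so the image of $d_3$ on $H^3(\GG_2,\EE_0)$ has dimension two over $\FF_2$. The cohomology groups in \cite{BBGHPS}, and its differentials for $\GG_2^1$ and $\Sb_2^1$, are unaffected.
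\end{warn}

\end{document}
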